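\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}

\title{REMOVING THE JUMPS OF A SEMIMARTINGALE IN TOTAL VARIATION
GIVEN DISCRETE OBSERVATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

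\begin{document}
\maketitle

\begin{abstract}
A bivariate It\^o semimartingale is observed at $n$ equally spaced times in a fixed
interval. Threshold methods show that particular features of its diffusion part, such as
the integrated covariation, can be estimated as well as if there were no jumps. We
determine when this is true of \emph{all} inference on the diffusion part. Let the spot
covariance be $\alpha$-H\"older, and let the jumps have an unknown predictable compensator
of activity $r$. If $r<\min(1,2\alpha)$ and there is no leverage, an explicit randomized
transformation of the data has asymptotically, in total variation, the law of the $n$
observations of the diffusion part alone. Every estimator, test or confidence set designed
for continuous prices thus becomes robust to jumps and co-jumps, with asymptotically
unchanged risk. Under arbitrary leverage the transformed data are, with probability
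tending to one, exact observations of a continuous It\^o semimartingale whose integrated
covariance is within $o(n^{-1/2})$ of the true one. The critical index is sharp: no
transformation reproduces the diffusion part if $r>2\alpha$ or $r\ge1$. In particular, under
rough volatility even summable jumps destroy information. For $r\ge 1$ we show that the
number of jump-free observations which can be extracted from the data is $n^{2-r}$, up to
logarithmic factors.
\end{abstract}

\section{Introduction}

Let $X=(X^{(1)},X^{(2)})$ be a pair of log-prices,
\begin{equation}\label{model}
X_t=D_t+J_t,\qquad D_t=\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad t\in[0,1],
\end{equation}
where $W$ is a Brownian motion and $J$ is a pure jump semimartingale. The data are the
values of $X$ at the times $t_j=j/n$. The object of interest is the spot covariance
$c=\sigma\sigma^\top$ of the diffusion part $D$. It determines the integrated covariation
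$IC=\int_0^1c^{12}_t\,dt$, the diffusion betas and the diffusion correlation. The jumps,
and in particular the co-jumps, stand between the data and these quantities.

Gobbi and Mancini \cite{GM}, using the threshold criterion of \cite{Man}, proved that the
sum of the cross products of the small increments converges to $IC$. For jumps of finite
activity they obtained the same central limit theorem as holds without jumps \cite{BNS}.
The limit theorem persists when the activity index $r$ of the jumps is less than one
\cite{Jac}, and similar theorems have since been proved for many other functionals, each
with its own argument for eliminating the jumps (see \cite{JP}). These results suggest a
general question. \emph{Can the diffusion part be separated from the jumps so well that no
statistical procedure notices the difference?}

We ask for a transformation of the data, not depending on the unknown model, whose output
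is close in total variation to $(D_{t_1},\dots,D_{t_n})$. Thresholding does not have this
property for any $r>0$. Jumps just below the threshold cannot be recognized one at a time,
but their presence can be detected collectively (Remark \ref{whynot}). We therefore add a
second step, which applies a random rotation to a small fraction of short blocks of
increments. The blocks are chosen by a rule that leaves every centered i.i.d.\ Gaussian law
invariant. With $\alpha$ denoting the H\"older exponent of $c$, our results are as follows.
\begin{enumerate}
\item If $r<\min(1,2\alpha)$ and there is no leverage, the output has asymptotically the
law of the observations of $D$, jointly with the whole path of $c$ (Theorem \ref{main}).
The compensator of the jumps may depend on the past in any way. The volatility may also
jump, provided that it has finite $1/\alpha$-variation.
\item Under arbitrary leverage the same output consists, with probability tending to one,
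of exact observations of a continuous It\^o semimartingale whose spot covariance is very
close to $c$ (Theorem \ref{lev}).
\item No transformation reproduces the observations of $D$ if $r>2\alpha$ or $r\ge1$
(Theorem \ref{sharp}). The two limits coincide for volatility of Brownian regularity. For
rough volatility \cite{GJR} the first one is a new and stricter barrier.
\item For $1\le r<2$, again without leverage, the data can be converted into $N$ equally
spaced jump-free observations if $N$ is below $n^{2-r}$ by a power of $\log n$. This is
impossible if $N$ is of order $n^{2-r}$ or larger (Theorem \ref{infvar}).
\end{enumerate}

The idea that diffusion and jumps can be disentangled perfectly goes back to
A\"it-Sahalia \cite{AS} and A\"it-Sahalia and Jacod \cite{AJ}. They showed for L\'evy
processes that jumps do not reduce the asymptotic Fisher information for a constant
volatility. The closest result in total variation is due to Mariucci \cite{Mar}, who filters
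out finite activity jumps by an explicit Markov kernel. There the parameter of interest is
the drift, and the volatility is known unless the jump sizes are integers. Le Cam theory for
an unknown volatility function was developed by Reiss \cite{Rei}, for noisy observations
without jumps and $\alpha>1/2$. We know of no earlier result that removes general jumps in
total variation when the volatility function is unknown. The formulation of Theorem
\ref{lev} by a change of measure follows Mykland and Zhang \cite{MZ}, who use contiguity to
freeze the volatility of a continuous process.

For $r>1$, Jacod and Reiss \cite{JR} found that the best polynomial rate for integrated
volatility is $n^{-(2-r)/2}$; faster rates need more structure, as in \cite{JT}. Liu
\cite{Liu} recently obtained the rate $n^{-(2-r)/4}$ for the volatility of volatility. These
are the jump-free rates $N^{-1/2}$ and $N^{-1/4}$ at $N=n^{2-r}$, and Theorem \ref{infvar}
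shows that this substitution is available in every problem. Our impossibility statement
for $r\ge1$ rests on an idea of \cite{Liu}, namely that jumps reacting to the price can
imitate extra Gaussian variance exactly. The obstruction for $r>2\alpha$ is of a different
kind.

Section 2 contains the assumptions. Section 3 treats summable jumps and Section 4 jumps of
infinite variation. Section 5 comments on the tuning constants and Section 6 concludes.
All proofs are in Section 7.

\section{Framework and notation}

On a filtered space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions, let $X$ be a
$d$-dimensional It\^o semimartingale of the form (\ref{model}); the main case is $d=2$. Put
$M=\int_0^\cdot\sigma\,dW$ and let $F_t(dx)\,dt$ be the compensator of the jump measure of
$X$. Fix $\Lambda\ge2$, $r\in(0,2)$ and $\alpha\in(0,1/2]$.

\begin{quote}
\textbf{A1.} For all $t$, $\ |b_t|\le\Lambda$, $\ \Lambda^{-1}I\le c_t\le\Lambda I\ $ and
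$\ \int(|x|^r\wedge1)\,F_t(dx)\le\Lambda$.
\end{quote}
For $r\le1$ we take $J_t=\sum_{s\le t}\Delta X_s$. For $r>1$ the jumps of size at most one
are compensated in $J$. The condition on $F$ is that of \cite{JR}. It says nothing about
the dependence between the jumps of the different components, or between $J$ and $W$.
\begin{quote}
\textbf{A2.} $\|c_t-c_s\|\le\Lambda|t-s|^\alpha$ for all $s,t$.

\textbf{A2$'$.} $\sum_i\|c_{s_i}-c_{s_{i-1}}\|^{1/\alpha}\le\Lambda^{1/\alpha}$ for all
$0\le s_0<\dots<s_k\le1$.

\textbf{A3} (no leverage). The paths of $b$ and $c$ are $\cF_0$-measurable.
\end{quote}
Condition A2 implies A2$'$. A H\"older exponent above $1/2$ is covered by $\alpha=1/2$, and
Theorem \ref{sharp} shows that more smoothness does not help. Condition A3 holds for
deterministic coefficients, and more generally when the coefficients are generated first
and the prices afterwards. It allows $F_t$ to depend on the volatility and on past prices.
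It excludes simultaneous jumps of price and volatility.

\medskip\noindent\textbf{Notation.}
\begin{itemize}
\item $h=1/n$, $\ \ell=\log n$, $\ \eps=h^{1-r/2}$, $\ \delta=h^\alpha$ and
$\cB=\{y\in\R^d:|y|\le\ell\}$.
\item For a process $Z$, $\Delta_jZ=Z_{t_j}-Z_{t_{j-1}}$ and
$Z^{[n]}=(Z_{t_1},\dots,Z_{t_n})$. The normalized data are $Y_j=h^{-1/2}\Delta_jX$.
\item $\phi_\Sigma$ is the $N(0,\Sigma)$ density and $\cL$ denotes a law. We write
$\|\mu-\mu'\|_{\TV}=\sup_B|\mu(B)-\mu'(B)|$ and $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. The
norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to Lebesgue measure.
\item $C$ and $\kappa$ are positive constants that may change from line to line. They depend
only on $d,\Lambda,r,\alpha$ and the exponent $\gamma$ introduced below, and $n$ is always
larger than such a constant. We write $x\lesssim y$ if $x\le C\ell^Cy$, and call a quantity
\emph{negligible} if it is at most $Ce^{-\kappa\ell^2}$.
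\end{itemize}

\section{Summable jumps: exact separation and its limits}

Suppose that $r<2\alpha$, and choose $\gamma$ with
\begin{equation}\label{gamma}
1-2\alpha<\gamma<1-r .
\end{equation}
For an $L\times d$ matrix $\y$ with rows $y_1,\dots,y_L$ let
\[
S(\y)=\frac1L\sum_{i=1}^Ly_iy_i^\top,\qquad
\cA=\Big\{\y:\ \max_{i\le L}\,y_i^\top S(\y)^{-1}y_i>2\gamma\ell\Big\}.
\]
Thus $\cA$ consists of the blocks in which some increment is unusually large relative to
the realized covariance of the block.

\begin{definition}[Cleaned observations]\label{clean}
All random draws below are independent of each other and of $\cF$.
\begin{enumerate}
\item If $|Y_j|\le\ell$, put $\bar Y_j=Y_j$. Otherwise draw $\bar Y_j$ uniformly from the
unit ball.
\item Cut $\bar Y_1,\dots,\bar Y_n$ into consecutive blocks of lengths
$L\in[\ell^6,3\ell^6]$. For each block $\y$ draw a Haar distributed orthogonal $L\times L$
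matrix $O$. \emph{Switch} from $\y$ to $O\y$ if $\y\in\cA$ or $O\y\in\cA$. Otherwise keep
$\y$.
\end{enumerate}
Call the resulting rows $\hat Y_1,\dots,\hat Y_n$. The cleaned observations are
$\hat D=(\hat D_1,\dots,\hat D_n)$, where $\hat D_j=\sqrt h\sum_{i\le j}\hat Y_i$.
\end{definition}

The switching rule is symmetric in $\y$ and $O\y$. It spreads suspicious increments over
their blocks, and it creates new large increments at the frequency that a Gaussian law
requires. No estimate of $c$ or $F$ is needed.

\begin{theorem}[Exact separation]\label{main}
Assume {\rm A1, A2$'$} and {\rm A3} with $r<2\alpha$. If $d>2$, assume also that $F$ is
$\cF_0$-measurable. Then for every $\cF_0$-measurable random element $U$, for instance
$U=(b,c)$,
\[
\big\|\cL(U,\hat D)-\cL(U,D^{[n]})\big\|_{\TV}\le Cn^{-\kappa}.
\]
If {\rm A2} holds and $\gamma=1-\alpha-r/2$, the left side is
$\lesssim n^{-(2\alpha-r)/4}$.
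\end{theorem}

Condition (\ref{gamma}) balances two errors. Jumps disturb a fraction of order $\eps$ of
the increments. What is left of them after step 2 contributes about $n^{1+\gamma}\eps^2$ to
the squared Hellinger distance. On the other hand a fraction of about $n^{-\gamma}$ of the
blocks is rotated. This blurs the variation of $c$ inside those blocks and contributes
about $n^{1-\gamma}\delta^2$. The two inequalities in (\ref{gamma}) make both terms vanish.

\begin{corollary}[Transfer of all procedures]\label{transfer}
Under the assumptions of Theorem \ref{main}, every decision rule $\psi_n$ and every loss
$\Psi_n$ with values in $[0,1]$ satisfy
\[
\big|\EE\,\Psi_n\big(U,\psi_n(\hat D)\big)-\EE\,\Psi_n\big(U,\psi_n(D^{[n]})\big)\big|
\le Cn^{-\kappa}.
\]
Let $\Theta$ be any set of deterministic pairs $(b,c)$ satisfying {\rm A1} and {\rm A2$'$}.
For each such loss, the minimax risk over $\Theta$ with unknown jumps and the minimax risk
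without jumps differ by at most $Cn^{-\kappa}$. For each fixed deterministic $F$, the
experiments generated by $X^{[n]}$ and $D^{[n]}$, indexed by $\Theta$, are at Le Cam distance
at most $Cn^{-\kappa}$.
\end{corollary}

\begin{example}
The procedure does not involve $\Lambda$. By localization, the distance in Theorem
\ref{main} therefore still tends to zero when the bounds hold only locally. Every
semimartingale has finite $p$-variation for all $p>2$ \cite{Lep}. So for a nondegenerate
semimartingale volatility without leverage, with or without jumps of its own, separation
is possible for every $r<1$, using any $\gamma\in(0,1-r)$. If $c$ is a smooth nondegenerate
function of a fractional Brownian motion with Hurst index $H<1/2$, it is possible for
$r<2H$.
\end{example}

\begin{remark}[Thresholding is not enough]\label{whynot}
Take $d=1$, $c=1$ and $1-r/2<a<1$. Condition A1 permits $n^{r/2-o(1)}$ jumps of size
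$\sqrt{2ah\ell}$. Almost all of them pass any threshold above the L\'evy modulus
$\sqrt{2h\ell}$. Yet they raise the number of increments exceeding $\sqrt{2ah\ell}$ from
$n^{1-a+o(1)}$ to $n^{r/2-o(1)}$, which a test can see. This is the sparse mixture effect of
\cite{Ing,DJ}. A threshold low enough to delete these jumps also deletes a visible part of
the Gaussian tail.
\end{remark}

\begin{remark}[Integrated covariation and co-jumps]
Rotations preserve $S(\y)$, and by Lemma \ref{jumps} step 1 replaces on average at most
$Cn\eps$ increments. Hence the realized covariation of the cleaned data differs by
$O_P(\eps\ell^2)=o_P(\sqrt h)$ from the estimator of $IC$ in \cite{GM} with threshold
$h\ell^2$ for the squared increments. The same holds for the estimator of the sum of the
co-jumps. Step 2 thus leaves these two estimators unchanged while repairing all the other
statistics.
\end{remark}

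With leverage the path of $c$ may determine the path of $D$. The conclusion of Theorem
\ref{main} with $U=c$ would then mean that every increment of $D$ is recovered without
error. The natural statement in this case compares $\hat D$ with a continuous process close
to $D$.

\begin{theorem}[Arbitrary leverage]\label{lev}
Let $d\le2$ and assume {\rm A1} and {\rm A2} with $r<2\alpha$. For each $n$ there is an
extension of the probability space, carrying a probability $\tilde\PP$, a filtration and a
process $\tilde D$, with the following properties.
\begin{enumerate}
\item $\|\tilde\PP-\PP\|_{\TV}\le Cn^{-\kappa}$ and
$\tilde\PP(\tilde D^{[n]}\ne\hat D)\le Cn^{-\kappa}$.
\item Under $\tilde\PP$, $\tilde D$ is a continuous It\^o semimartingale whose drift and spot
covariance $\tilde c$ obey the bounds in {\rm A1}.
\item $\tilde\PP$-a.s.\ $\sup_t\|\tilde c_t-c_t\|\lesssim n^{-\alpha}$, and for every
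$1$-Lipschitz real function $g$,
\[
\tilde\EE\,\sup_{t\le1}\Big|\int_0^t\big(g(\tilde c_s)-g(c_s)\big)ds\Big|
\lesssim n^{-1/2-\alpha}.
\]
\end{enumerate}
Moreover $\max_j|\hat D_j-D_{t_j}|=O_P(n^{-\kappa})$.
\end{theorem}

The errors in part 3 are polynomially smaller than the usual estimation errors, which are
$n^{-\alpha/(2\alpha+1)}$ for the spot covariance and $n^{-1/2}$ for integrated functionals.
Since $\tilde D$ depends on $n$, what transfers here are results that hold uniformly over
continuous models with
$\|\tilde c_t-\tilde c_s\|\le\Lambda|t-s|^\alpha+C(\ell^6h)^\alpha$. Theorem \ref{main} needs
no such proviso.

We turn to the converse. Define
\[
\mathfrak d_n(\alpha,r)=\inf_K\ \sup_X\ \big\|K\cL(X^{[n]})-\cL(D^{[n]})\big\|_{\TV}.
\]
The infimum is over all Markov kernels. The supremum is over the bivariate processes that
satisfy A1 and A2, with $b=0$ and $c$ deterministic.

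\begin{theorem}[The critical index]\label{sharp}
\mbox{}
\begin{enumerate}
\item If $r<2\alpha$, then $\mathfrak d_n(\alpha,r)\to0$.
\item If $\alpha<1/2$ and $r>2\alpha$, then $\mathfrak d_n(\alpha,r)\to1$. This remains true
if $J$ is restricted to inhomogeneous compound Poisson processes, independent of $W$, with
centered Gaussian jumps.
\item If $r\ge1$, then $\liminf_n\mathfrak d_n(\alpha,r)>0$. This remains true if $c$ is
restricted to be constant.
\end{enumerate}
\end{theorem}

So for $2\alpha<r<1$ the threshold estimator of $IC$ behaves as if there were no jumps, and
yet the jumps do destroy information. The largest Brownian increments indicate where a
rough volatility has its peaks. Jumps of similar size weaken this indication, and no
processing of the data can restore it.

\section{Infinite variation jumps: the effective sample size}

When $r\ge1$ the full grid cannot be cleaned, so we look for the finest grid that can. Let
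$m\le n$ be a positive integer, $N=\lfloor n/m\rfloor$ and $M^{[n,m]}=(M_{kmh})_{k\le N}$.
Draw independent symmetric signs $s_j$ and standard Gaussian vectors $G_k$, and put
\[
Z_k=\frac1{\sqrt m}\sum_{j=(k-1)m+1}^{km}s_jY_j1_{\{|Y_j|\le\ell\}}+hG_k,\qquad
\hat M=\Big(\sqrt{mh}\,\sum_{i\le k}Z_i\Big)_{k\le N}.
\]

\begin{theorem}[Effective sample size]\label{infvar}
Let $1\le r<2$ and let $d$ be arbitrary.
\begin{enumerate}
\item Assume {\rm A1}, and let the path of $c$ be $\cF_0$-measurable. If $m\ge\ell^5$, then for
every $\cF_0$-measurable $U$,
\[
\big\|\cL(U,\hat M)-\cL(U,M^{[n,m]})\big\|_{\TV}\lesssim\big(N/n^{2-r}\big)^{1/2}.
\]
\item If $\liminf_nN/n^{2-r}>0$, then
\[
\liminf_n\ \inf_K\ \sup_X\ \big\|K\cL(X^{[n]})-\cL(M^{[n,m]})\big\|_{\TV}>0,
\]
where $X$ ranges over the processes satisfying {\rm A1} with $b=0$ and $c$ a deterministic
constant.
\end{enumerate}
\end{theorem}

Part 1 needs no regularity of $c$, and no symmetry or scaling property of the jumps. Up to
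logarithmic factors, any rate that can be attained from $N$ observations of $M$ can
therefore be attained in the presence of jumps with $N=n^{2-r}$. The theorem does not say
that this is the best rate in each particular problem.

\section{Choice of the tuning constants}

The only constant in Definition \ref{clean} that depends on the model is $\gamma$. To choose
it one needs a number between $r$ and $2\alpha$. The threshold $\ell$ and the block length
$\ell^6$ were chosen to keep the proofs short and the procedure free of $\Lambda$. Blocks of
this length are too long for the sample size of one trading day. The theorems are
asymptotic statements about the information in the data, and we have not studied finite
sample calibration.

\section{Conclusions}

For $r<\min(1,2\alpha)$, one transformation of the data reduces inference on the diffusion
part to the continuous case. The reduction is exact without leverage, and holds up to a
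small change of the covariance with leverage. Above the critical index the exact reduction
is impossible, and for $r\ge1$ it survives on a grid of about $n^{2-r}$ points.

We have not settled the boundary case $r=2\alpha<1$. The examples for $r>2\alpha$ have a
time-varying jump intensity, so the critical index may be larger when $J$ is known to be a
L\'evy process. Asynchronous or noisy observations, and simultaneous jumps of price and
volatility, are not covered.

\section{Appendix}

We begin with four lemmas. The first two concern one sampling interval, rescaled to
$[0,1]$. Throughout, $\tau=1-s$. The first lemma refines the method of frozen coefficients
of \cite{FP,DF}.

\begin{lemma}\label{density}
Let $r<2\alpha$. Let $\xi$ be a continuous It\^o semimartingale on $[0,1]$ with $\xi_0=0$,
drift $\beta$ and spot covariance $a$, where
\[
|\beta_s|\le\Lambda\delta,\qquad\Lambda^{-1}I\le a_s\le\Lambda I,\qquad
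\|a_s-a_u\|\le\Lambda\delta|s-u|^\alpha .
\]
Given the initial $\sigma$-field, $\xi_1$ has a density $q$, and
\begin{align}
|q-\phi_{a_0}|&\le C\delta\ell^2\,\phi_{(1+\ell^{-2})a_0},\label{point}\\
\|q(\cdot-x)-q\|_\nu&\le C(|x|^r\wedge1),\qquad x\in\R^d,\ \nu=1,2.\label{shift}
\end{align}
\end{lemma}

\begin{proof}
Expectations are conditional on the initial $\sigma$-field. Put $a_s=a_0$ for $s<0$ and
$V_s=\int_{2s-1}^sa_u\,du$. This process is adapted, and
\[
V_0=a_0,\qquad V_1=0,\qquad \dot V_s+a_s=2(a_s-a_{2s-1}).
\]
Apply It\^o's formula to $(f*\phi_{V_s})(\xi_s)$ for $f\in C_c^\infty$. It shows that $\xi_1$
has the density
\begin{equation}\label{duhamel}
q(y)=\phi_{a_0}(y)+\int_0^1\EE\,\psi_s(y-\xi_s)\,ds,\qquad
\psi_s=\tr\big((a_s-a_{2s-1})\nabla^2\phi_{V_s}\big)-\beta_s\cdot\nabla\phi_{V_s}.
\end{equation}
Fubini's theorem applies because $\|a_s-a_{2s-1}\|\le\Lambda\delta\tau^\alpha$ and
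$\alpha\le1/2$, so that $\|\psi_s\|_1\le C\delta\tau^{\alpha-1}$.

Let $2\Lambda^2\delta\le\vartheta\le1$ and $\bar a=(1+\vartheta)a_0$. Both $a_s$ and $V_s/\tau$
lie between $(1-\vartheta/2)a_0$ and $(1+\vartheta/2)a_0$. Hence
$|\nabla^k\phi_{V_s}|\le C(\vartheta\tau)^{-k/2}\phi_{\tau\bar a}$ for $k\le3$, and
\begin{equation}\label{psi}
|\nabla^k\psi_s|\le C\delta\vartheta^{-1}\tau^{\alpha-1}(\vartheta\tau)^{-k/2}
\phi_{\tau\bar a},\qquad k=0,1.
\end{equation}
Fix $y$ and consider $w_s=\tau^{(d+1)\vartheta}\phi_{\tau\bar a}(y-\xi_s)$ for $s<1$. With
$z=(\tau\bar a)^{-1}(y-\xi_s)$, the drift of $w$ is $w_s$ times
\[
-\frac{(d+1)\vartheta}\tau+\frac{\tr((\bar a-a_s)\bar a^{-1})}{2\tau}
+\Big(\beta_s\cdot z-\frac12z^\top(\bar a-a_s)z\Big).
\]
The second term is at most $d\vartheta/\tau$. The bracket is at most
$\Lambda|\beta_s|^2/\vartheta\le\vartheta$. So $w$ is a nonnegative supermartingale, which
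gives
\begin{equation}\label{crude}
\EE\,\phi_{\tau\bar a}(y-\xi_s)\le\tau^{-(d+1)\vartheta}\phi_{\bar a}(y).
\end{equation}
Taking $\vartheta=\ell^{-2}$ in (\ref{duhamel})--(\ref{crude}) proves (\ref{point}).

For (\ref{shift}), fix $\vartheta$ with $(d+1)\vartheta<\alpha-r/2$. Use (\ref{psi}) with $k=0$,
or with $k=1$ integrated along a segment, and then (\ref{crude}). The $L^\nu$ norm of
$y\mapsto\EE[\psi_s(y-x-\xi_s)-\psi_s(y-\xi_s)]$ is then at most
\[
C\tau^{\alpha-1-(d+1)\vartheta}\big(1\wedge|x|\tau^{-1/2}\big)
\le C\tau^{\alpha-1-(d+1)\vartheta-r/2}\,(|x|^r\wedge1).
\]
This is integrable in $s$, and $\phi_{a_0}$ itself satisfies (\ref{shift}).
\end{proof}

\begin{lemma}\label{jumps}
Make the assumptions of Theorem \ref{main} or of Theorem \ref{lev}. Given
$\cF_{t_{j-1}}$, the variables $\bar Y_j$ and $h^{-1/2}\Delta_jD$ have densities $p$ and $q$
with $\|p-q\|_1+\|p-q\|_2\le C\eps$. The conditional probability that $|Y_j|>\ell$ is at most
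$C\eps$.
\end{lemma}

\begin{proof}
Work conditionally on $\cF_{t_{j-1}}$. Let $\xi_s$ and $\zeta_s$ be the increments of
$h^{-1/2}D$ and $h^{-1/2}J$ over $[t_{j-1},t_{j-1}+sh]$. By A1 the jump compensator
$F'_s(dx)\,ds$ of $\zeta$ satisfies
\begin{equation}\label{rescaled}
\int(|x|^r\wedge1)\,F'_s(dx)\le\Lambda\eps .
\end{equation}
For a stopping time $T<1$ of the rescaled filtration, let $q_T$ be the density of
$\xi_1-\xi_T$ given the past at $T$. We claim that
\begin{equation}\label{shiftT}
\|q_T(\cdot-x)-q_T\|_\nu\le C(1-T)^{-d/4-r/2}(|x|^r\wedge1),\qquad\nu=1,2.
\end{equation}
Under A3 this holds because $q_T$ is Gaussian with covariance of order $1-T$. Under A2 it
follows by scaling from (\ref{shift}), applied to
$u\mapsto(1-T)^{-1/2}(\xi_{T+(1-T)u}-\xi_T)$; note that $\sqrt h\le\delta$.

Let $d\le2$ and $f\in C_c^\infty$. Since $\zeta$ is the absolutely convergent sum of its
jumps,
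\[
f(\xi_1+\zeta_1)-f(\xi_1)=\sum_{s<1}\big[f(\xi_1+\zeta_s)-f(\xi_1+\zeta_{s-})\big]
\quad\text{a.s.}
\]
The sum of the absolute values is integrable by (\ref{rescaled}). Enumerate the jump times
by stopping times, and condition each term on the past at its jump time. Then
(\ref{shiftT}), the compensation formula and (\ref{rescaled}) give
\[
|\EE f(Y_j)-\EE f(\xi_1)|\le C\eps\,\big(\|f\|_\infty\wedge\|f\|_2\big)
\int_0^1\tau^{-d/4-r/2}\,ds .
\]
The integral is finite because $d\le2$ and $r<1$. By duality $Y_j$ has a density $p'$ with
$\|p'-q\|_\nu\le C\eps$ for $\nu=1,2$.

If $d>2$, all characteristics are $\cF_0$-measurable, so $\xi$ and $\zeta$ are conditionally
independent \cite[Section II.6]{JS}. Then $p'=q*\cL(\zeta_1)$ and
$\|p'-q\|_\nu\le C\,\EE(|\zeta_1|\wedge1)\le C\eps$.

In both cases $\|q1_{\cB^c}\|_\nu$ is negligible, by Gaussianity or by (\ref{point}). Hence
$\int_{\cB^c}p'\le C\eps$. Step 1 spreads this mass uniformly over the unit ball, and the
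bound for $p$ follows.
\end{proof}

The next lemma is the core of the argument. Let $K$ now denote the Markov kernel of step 2
on one block of length $L$. Resampling Gaussian data by a rotation is classical (see
\cite{Lan}); the point here is to do it rarely.

\begin{lemma}\label{block}
Let $\Lambda^{-1}I\le\Sigma\le\Lambda I$ and $L\eta\le1/4$. Let
$P(\y)=\prod_ip_i(y_i\mid y_{<i})$ and $Q(\y)=\prod_iq_i(y_i\mid y_{<i})$ be probability
densities such that, uniformly in $i$ and $y_{<i}=(y_1,\dots,y_{i-1})$,
\begin{enumerate}
\item[(a)] $\|p_i-q_i\|_1+\|p_i-q_i\|_2\le C\eps$;
\item[(b)] $|q_i/\phi_\Sigma-1|\le\eta$ on $\cB$, and $p_i$ and $q_i$ give negligible mass to
$\cB^c$.
\end{enumerate}
Then $\|P-Q\|_1\lesssim\eps$, the probability of a switch under $P$ is
$\lesssim n^{-\gamma}+\eps$, and
\[
H^2(KP,Q)\lesssim n^\gamma\eps^2+n^{-\gamma}\eta^2 .
\]
\end{lemma}

\begin{proof}
The kernel commutes with any invertible linear map applied to all rows. So we may take
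$\Sigma=I$, and $\cB$ becomes an ellipsoid with semi-axes between $\ell/\sqrt\Lambda$ and
$\ell\sqrt\Lambda$. Put
\[
\phi=\phi_I,\qquad\Phi(\y)=\prod_i\phi(y_i),\qquad g_i=p_i-q_i,\qquad
\cE=\{\|S-I\|\le\ell^{-2}\},
\]
and let $\|\cdot\|_\Phi$ be the norm of $L^2(\Phi)$. Since $L\ge\ell^6$, Bernstein's
inequality shows that $\cE^c$ has negligible $\Phi$-probability, and so have the sets
\[
\cE_i'=\Big\{\big\|L^{-1}\textstyle\sum_{j\ne i}y_jy_j^\top-I\big\|>\ell^{-2}/2\Big\}.
\]
On $\cE\cap\cA$ we have $\max_i|y_i|^2>2\gamma\ell-1$, and on $\cE\setminus\cA$ we have
$\max_i|y_i|^2\le2\gamma\ell+1$. Therefore
\begin{equation}\label{A}
\Phi(\cA)\lesssim n^{-\gamma},\qquad
1/\phi(y_i)\le Cn^\gamma\ \text{ on }\cE\setminus\cA .
\end{equation}

\emph{Step 1: expansion.} Let $u=(Q/\Phi-1)1_{\cB^L}$. By (b), $|u|\le2L\eta\le1/2$, and
$Q-\Phi(1+u)$ has negligible $L^1$ norm. Expand $P=\prod_i(q_i+g_i)$. Integrating
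backwards from $y_L$, we see that a term with $k$ factors $g_i$ has $L^1$ norm at most
$(C\eps)^k$. This gives $\|P-Q\|_1\lesssim\eps$. Under $\Phi$ a switch has probability at most
$2\Phi(\cA)$, so the second assertion follows too.

The terms with $k\ge2$ have total norm $\lesssim\eps^2$. Each term $g_i\prod_{j\ne i}q_j$ can
be restricted to $\cB^L$ at negligible cost, and there it is bounded by
$2|g_i|\prod_{j\ne i}\phi(y_j)$. It can then be restricted to $\cE$, because
$\cB^L\setminus\cE\subset\cE_i'$ and $\cE_i'$ does not involve $y_i$. Thus
\begin{equation}\label{expand}
P=\Phi\Big(1+u+\sum_iv_i\Big)+R,\qquad\|R\|_1\lesssim\eps^2,\qquad
|v_i|\le2\,\frac{|g_i|}{\phi(y_i)}\,1_{\cB}(y_i)\,1_{\cE}.
\end{equation}
By (a) we also have
\begin{equation}\label{g2}
\int\frac{g_i^2}{\phi(y_i)}\,\Phi\,d\y\le C\eps^2 .
\end{equation}

\emph{Step 2: action of the kernel.} Under $\Phi$ the pair $(\y,O\y)$ is exchangeable, and
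the switching rule is symmetric. So $K$ is reversible with respect to $\Phi$. It maps a
density $\Phi v$ to $\Phi\,Kv$, where $Kv(\y)$ is the mean value of $v$ at the output when
the input is $\y$. Clearly $K1=1$. By (\ref{A}),
\[
\|Ku-u\|_\Phi^2\le8\|u\|_\infty^2\,\Phi(\cA)\lesssim n^{-\gamma}\eta^2 .
\]
A block in $\cA$ is never kept. Hence
\[
|Kv_i|\le|v_i|1_{\cA^c}+\Pi|v_i| ,
\]
where $\Pi$ is the average over all rotations, which is the conditional expectation given
$S$ under $\Phi$. By (\ref{A}), (\ref{expand}) and (\ref{g2}),
$\|v_i1_{\cA^c}\|_\Phi^2\le Cn^\gamma\eps^2$.

Given $S$, the vector $(LS)^{-1/2}y_i$ is distributed as $d$ coordinates of a uniform point
on the unit sphere of $\R^L$. So $y_i$ has the conditional density
\[
\frac{\Gamma(L/2)}{(\pi L)^{d/2}\,\Gamma((L-d)/2)\sqrt{\det S}}\,
\Big(1-\frac{y^\top S^{-1}y}L\Big)_+^{(L-d-2)/2}.
\]
On $\cE$ this is at most $C\exp\{-(1-C\ell^{-2})|y|^2/2\}$, which is at most $C\phi(y)$ for
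$y\in\cB$. By the Cauchy--Schwarz inequality,
\[
(\Pi|v_i|)^2\le4\cdot1_\cE\ \Pi\Big(\frac{1_\cB(y_i)}{\phi(y_i)}\Big)\,
\Pi\Big(\frac{g_i^2}{\phi(y_i)}\Big)\le C\ell^d\,\Pi\Big(\frac{g_i^2}{\phi(y_i)}\Big).
\]
Now (\ref{g2}) gives $\big\|\Pi|v_i|\big\|_\Phi^2\lesssim\eps^2$. Since $K$ is a contraction
of $L^1$, we have shown that
\[
KP-Q=\Phi w+R',\qquad\|w\|_\Phi^2\lesssim n^\gamma\eps^2+n^{-\gamma}\eta^2,\qquad
\|R'\|_1\lesssim\eps^2 ,
\]
where $w=Ku-u+\sum_iKv_i$.

\emph{Step 3: Hellinger distance.} The function $(\sqrt{KP}-\sqrt Q)^2$ is bounded both by
$|KP-Q|$ and by $(KP-Q)^2/Q$. On $\cB^L$ we have $Q\ge\Phi/2$. Using the first bound where
$|R'|\ge\Phi|w|$ and the second elsewhere, we find that the function is at most
$8\Phi w^2+2|R'|$ on $\cB^L$. Outside $\cB^L$ it is at most $\Phi w^2+\Phi+|R'|$, and this
region has negligible $\Phi$-probability. Integration finishes the proof.
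\end{proof}

The last lemma is a standard form of the tensorization of the Hellinger distance (compare
\cite[Chapter V]{JS}).

\begin{lemma}\label{chain}
Let $(\cG_k)$ be a finite filtration. Let $Z_k$ be $\cG_k$-measurable, with conditional
density $f_k>0$ given $\cG_{k-1}$. Let $Q_k$ be $\cG_{k-1}$-measurable probability densities
with $H^2(f_k,Q_k)\le e_k$, where the $e_k$ are $\cG_0$-measurable and $\sum_ke_k\le\bar e$
for a constant $\bar e$. Then $d\tilde\PP=\prod_k(Q_k/f_k)(Z_k)\,d\PP$ defines a probability
that agrees with $\PP$ on $\cG_0$. Under it $Z_k$ has conditional density $Q_k$, and
$\|\tilde\PP-\PP\|_{\TV}\le\sqrt{\bar e}$.
\end{lemma}

\begin{proof}
Each factor has conditional mean one, which gives the assertions about laws. Its square
root has conditional mean $1-H^2(f_k,Q_k)/2\ge(1-e_k/2)^+$. Conditioning backwards gives
$\EE\sqrt{d\tilde\PP/d\PP}\ge1-\bar e/2$, that is $H^2(\tilde\PP,\PP)\le\bar e$. Finally,
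total variation is bounded by $H$.
\end{proof}

In the proofs of Theorems \ref{main} and \ref{lev}, $Z_k$ is the $k$-th output block of
Definition \ref{clean}, replaced with probability $n^{-2}$ by an independent standard
Gaussian block. This makes its conditional density $f_k$ positive, and it changes $\hat D$
with probability at most $1/n$. The $\sigma$-field $\cG_k$ is generated by $\cF_t$ at the end
of block $k$ and by all auxiliary variables attached to blocks $1,\dots,k$; we set
$\cG_0=\cF_0$. Let $P_k$ be the density, given $\cG_{k-1}$, of block $k$ after step 1. Then
$\|f_k-KP_k\|_1\le2n^{-2}$. Let $\Sigma_k$ be the value of $c$ at the start of block $k$.

\bigskip\noindent\textbf{\emph{Proof of Theorem \ref{main} [Exact separation]}}.
Given $\cF_0$, the normalized increments of $D$ in block $k$ are independent Gaussian
vectors. Let $q_i$ be their densities and $Q_k=\prod_iq_i$. Their means are $O(\sqrt h)$, and
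their covariances are within $\omega_k$ of $\Sigma_k$, where $\omega_k$ is the oscillation of
$c$ on the block. By A2$'$ and H\"older's inequality,
\begin{equation}\label{osc}
\sum_k\omega_k^{1/\alpha}\le C,\qquad\sum_k\omega_k^2\le Cn^{1-2\alpha}.
\end{equation}
Write $P_k=\prod_ip_i(y_i\mid y_{<i})$. Each $p_i$ is a conditional average of the densities
$p$ of Lemma \ref{jumps}, so condition (a) of Lemma \ref{block} holds by convexity. On the
null set of exceptional values of $y_{<i}$ we put $p_i=q_i$.

If $\omega_k\le\ell^{-9}$, condition (b) holds with $\eta=C\ell^2(\omega_k+\sqrt h)$, and
$L\eta\le1/4$. Therefore
\[
H^2(KP_k,Q_k)\lesssim n^\gamma\eps^2+n^{-\gamma}(\omega_k^2+h).
\]
By (\ref{osc}) the number of remaining blocks is $\lesssim1$. Consider one of them. Under
$Q_k$ we have $S\ge(2\Lambda)^{-1}I$ outside a negligible event. A switch then requires a row
of $\y$ or of $O\y$ with squared norm above $\gamma\ell/\Lambda$. Given $O$, each of these rows
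is Gaussian, with covariance at most $\Lambda I$ and mean $O(\sqrt{Lh})$. Hence
\[
H^2(KP_k,Q_k)\le\|P_k-Q_k\|_1+\|KQ_k-Q_k\|_1\lesssim\eps+n^{-\gamma/(3\Lambda^2)} .
\]
All these bounds are $\cF_0$-measurable. Summing them, we see that Lemma \ref{chain} applies
with
\[
\bar e\lesssim n^{\gamma+r-1}+n^{1-2\alpha-\gamma}+n^{-\gamma/(3\Lambda^2)} .
\]
The three exponents are negative by (\ref{gamma}). Under $\tilde\PP$, given $\cF_0$, the
blocks $Z_k$ are independent with densities $Q_k$. This is the conditional law of the
normalized increments of $D$, which proves the first assertion. Under A2 there are no
remaining blocks, so the third term is absent. For $\gamma=1-\alpha-r/2$ the other two both
equal $n^{-(2\alpha-r)/2}$. \qed

\bigskip\noindent\textbf{\emph{Proof of Corollary \ref{transfer} [Transfer of all
procedures]}}.
The first bound is immediate from Theorem \ref{main}. It gives one inequality between the
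minimax risks, and the other holds because $J=0$ is allowed. For fixed deterministic $F$,
adding an independent copy of $J^{[n]}$ maps $\cL(D^{[n]})$ exactly to $\cL(X^{[n]})$, and
Definition \ref{clean} is a kernel in the opposite direction. \qed

\bigskip\noindent\textbf{\emph{Proof of Theorem \ref{lev} [Arbitrary leverage]}}.
We build $\tilde D$ from conditional copies of pieces of $D$, in the manner of tangent
sequences \cite{KW}. The \emph{piece} on the $j$-th interval is the continuous path
\[
\Big(M_{t_{j-1}+s}-M_{t_{j-1}},\ \int_{t_{j-1}}^{t_{j-1}+s}b_u\,du,\ c_{t_{j-1}+s}
\Big)_{0\le s\le h}.
\]
Its \emph{increment} is $h^{-1/2}$ times the sum of the first two coordinates at $s=h$.

\emph{The target law.} Consider the $i$-th interval of block $k$. Condition on $\cG_{k-1}$
and on the values $y_{<i}$ of the earlier variables $\bar Y$ in the block. Let
$\rho_i(\cdot\mid y_{<i})$ be the conditional law of the piece, $q_i$ the conditional density
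of its increment, and $p_i$ that of the current $\bar Y$. The conditioning involves only
the past of the interval and independent auxiliary variables. So the following properties
hold almost surely.
\begin{itemize}
\item Under $\rho_i$ the first coordinate is a martingale in the canonical filtration, and
its bracket is the integral of the third. The second is $\Lambda$-Lipschitz. The third obeys
the bounds in A1 and stays within $\Lambda(Lh)^\alpha$ of $\Sigma_k$.
\item Conditions (a) and (b) of Lemma \ref{block} hold with $\Sigma=\Sigma_k$ and
$\eta\lesssim\delta$. This follows by averaging from Lemma \ref{jumps} and (\ref{point}),
since on $\cB$ we have $\phi_{(1+\ell^{-2})a_0}\le C\phi_{a_0}$ and
$|\phi_{a_0}/\phi_{\Sigma_k}-1|\lesssim\delta$.
\end{itemize}
For the exceptional values of $y_{<i}$, let $\rho_i$ be the law of a driftless Brownian piece
with covariance $\Sigma_k$, and put $p_i=q_i=\phi_{\Sigma_k}$. Then both properties hold for
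all $y_{<i}$, and still $P_k=\prod_ip_i$.

Draw $L$ pieces successively from $\rho_i(\cdot\mid y_{<i})$, where $y_{<i}$ now denotes the
increments of the pieces already drawn. Let $\mathbf Q_k$ be their joint law. Their
increments have the density $Q_k=\prod_iq_i$. By Lemma \ref{block} and (\ref{gamma}),
\begin{equation}\label{Hk}
H^2(f_k,Q_k)\le Cn^{-1-\kappa},\qquad\|P_k-Q_k\|_1\le Cn^{-1/2-\kappa}.
\end{equation}

\emph{Parts 1 and 2.} Once $Z_k$ has been produced, draw $L$ pieces from $\mathbf Q_k$
conditioned to have increments $Z_k$. Use for this a new independent uniform variable,
attached to block $k$. Concatenate all the pieces. Let $\tilde D$ be the sum of the first two
accumulated coordinates, and let $\tilde c$ be the third coordinate. Let $\tilde\PP$ be given by
Lemma \ref{chain}. Part 1 follows from (\ref{Hk}).

Under $\tilde\PP$, given $\cG_{k-1}$, the pieces of block $k$ have law $\mathbf Q_k$. For $t$ in
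block $k$, excluding its right endpoint, let $\tilde\cF_t$ be generated by $\cG_{k-1}$ and the
pieces up to time $t$. This is a filtration, because the pieces of block $k$ are
$\cG_k$-measurable. Given $\tilde\cF$ at the start of an interval, the next piece has law
$\rho_i$. So the accumulated first coordinate is a continuous martingale with bracket
$\int_0^\cdot\tilde c_s\,ds$. This proves part 2.

\emph{Part 3.} On block $k$ both $c$ and $\tilde c$ stay within $\Lambda(Lh)^\alpha$ of
$\Sigma_k$, which gives the first bound. Let $I_k$ and $\tilde I_k$ be the integrals over the
block of $g(c)-g(\Sigma_k)$ and $g(\tilde c)-g(\Sigma_k)$. These integrals, and the partial
ones, are $\lesssim h\delta$ in absolute value. Let $\mu_i(y_{<i})$ be the mean contribution of
the $i$-th interval under $\rho_i$. Then
\[
\EE[I_k\mid\cG_{k-1}]=\int\sum_i\mu_i\,P_k\,d\y,\qquad
\tilde\EE[\tilde I_k\mid\cG_{k-1}]=\int\sum_i\mu_i\,Q_k\,d\y .
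\]
Also $|\tilde\EE[I_k\mid\cG_{k-1}]-\EE[I_k\mid\cG_{k-1}]|\lesssim h\delta\|Q_k-f_k\|_1$. Since
$\|Q_k-f_k\|_1\le2H(f_k,Q_k)$, (\ref{Hk}) gives
$|\tilde\EE[\tilde I_k-I_k\mid\cG_{k-1}]|\lesssim h\delta n^{-1/2}$. Sum over the at most $n$
blocks and apply Doob's inequality to the centered terms. Both contributions are
$\lesssim\delta n^{-1/2}$.

\emph{The last assertion.} We work under $\PP$. Outside a negligible event,
$|\Delta_jD|\le\sqrt h\,\ell/2$ for all $j$, and then
$|\bar Y_j-h^{-1/2}\Delta_jD|\le2\ell\,(1\wedge h^{-1/2}|\Delta_jJ|)$. By (\ref{rescaled}),
$\sqrt h$ times the sum of these bounds has mean $\lesssim\sqrt n\,\eps=n^{-(1-r)/2}$.

The partial sums of $\hat Y_j-\bar Y_j$ within a block are $\lesssim1$. The full sum vanishes
unless there is a switch, which has conditional probability $\lesssim n^{-\gamma}+\eps$. Its
conditional mean is $\lesssim\|KP_k-P_k\|_1\le Cn^{-1/2-\kappa}$, by (\ref{Hk}). Doob's
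inequality now gives $\sqrt h\max_j|\sum_{i\le j}(\hat Y_i-\bar Y_i)|=O_P(n^{-\kappa})$. \qed

\bigskip\noindent\textbf{\emph{Proof of Theorem \ref{sharp} [The critical index]}}.
Part 1 follows from Theorem \ref{main}. Part 3 is the case $m=1$ of Theorem \ref{infvar}(2),
proved below. We prove part 2. The jumps used are symmetric, and the bound on $F$ in A1
becomes stronger as $r$ decreases, so we may assume $2\alpha<r<1$. The second coordinate is
an independent standard Brownian motion and plays no role.

Let $\delta_0=\delta/6$ and $\lambda=\eps\ell^{-r/2}$, so that $\lambda=o(\delta_0)$. For
$\theta\in\{-1,1\}^n$ put
\[
c^{11}_{t_{j-1}+sh}=1+6\,\theta_j\delta_0\,s(1-s),\qquad0\le s\le1 .
\]
This function has Lipschitz constant $h^{\alpha-1}$ and oscillation at most $h^\alpha$, so A2
holds. On the intervals with $\theta_j=-1$, and only there, add independent $N(0,h\ell)$
jumps at rate $\lambda/h$. Then $\int|x|^rF_t(dx)\le1$, so A1 holds. Give $\theta$ the uniform
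prior.

Write $\phi_\pm=\phi_{1\pm\delta_0}$ and $v=1-\delta_0+\ell$. Given $\theta_j=\pm1$, the
normalized increment of $D^{(1)}$ has density $\phi_\pm$. That of $X^{(1)}$ has density
$f_\pm$, where
\[
f_+=\phi_+,\qquad f_-\ge e^{-\lambda}(\phi_-+\lambda\phi_v).
\]
We shall use the identity
\begin{equation}\label{LR}
\log\frac{\phi_+}{\phi_-}(y)=\frac{\delta_0\,y^2}{1-\delta_0^2}
-\frac12\log\frac{1+\delta_0}{1-\delta_0}.
\end{equation}
Since $r>2\alpha$, we can choose $a$ and $a'$ with $1-\alpha-r/2<a<a'<1-2\alpha$.

For $y^2\le2a\ell$, (\ref{LR}) gives $\frac12\log(f_+/f_-)\le(a+o(1))\delta_0\ell$. For
$y^2\ge2a\ell$ the function $y^2\phi_+/\phi_v$ decreases in $|y|$, so
\[
\phi_+-\phi_-\le2\delta_0y^2\phi_+\le n^{-\alpha-a+o(1)}\phi_v\le\lambda\phi_v ,
\]
where the last step uses $\alpha+a>1-r/2$. In this region, therefore,
$f_+/f_-\le e^\lambda$. Given $X^{[n]}$ the $\theta_j$ are independent, with means
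$\tanh(\frac12\log(f_+/f_-))$ evaluated at the normalized increments. We conclude that
\begin{equation}\label{cap}
\EE[\theta_j\mid X^{[n]}]\le(a+o(1))\,\delta_0\ell\quad
\text{uniformly in $j$ and in the data.}
\end{equation}

For a sequence of observations whose first coordinate has normalized increments $z_j$, let
$\mathcal I=\{j:z_j^2>2a'\ell\}$. Consider the event
\[
\mathcal T=\Big\{|\mathcal I|\ge n^{2\alpha},\quad
\frac1{|\mathcal I|}\sum_{j\in\mathcal I}\theta_j\ge\frac{a+a'}2\,\delta_0\ell\Big\}.
\]
Suppose first that the observations are $D^{[n]}$. Then $|\mathcal I|$ is binomial with mean
$n^{1-a'+o(1)}$, so it exceeds $n^{2\alpha}$ with probability tending to one. Given $D^{[n]}$,
the $\theta_j$ with $j\in\mathcal I$ are independent, and by (\ref{LR}) their means are at least
$(a'-o(1))\delta_0\ell$. As $n^{2\alpha}(\delta_0\ell)^2\to\infty$, Hoeffding's inequality gives
$\PP(\mathcal T)\to1$.

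Suppose instead that the observations are the output of a kernel applied to $X^{[n]}$.
Conditioning on the output as well as on $X^{[n]}$ does not change the posterior law of
$\theta$. So (\ref{cap}) and Hoeffding's inequality give $\PP(\mathcal T)\le e^{-\kappa\ell^2}$,
whatever the kernel. The total variation distance, averaged over $\theta$, thus tends to one
uniformly over all kernels. \qed

\bigskip\noindent\textbf{\emph{Proof of Theorem \ref{infvar} [Effective sample size]}}.

\emph{Part 1.} Let $\bar c_j=h^{-1}\int_{t_{j-1}}^{t_j}c_t\,dt$, and let $\EE_j$ be the
conditional expectation given $\cF_{t_{j-1}}$. We first show that
\begin{equation}\label{TVcell}
\big\|\cL(Y_j\mid\cF_{t_{j-1}})-N(0,\bar c_j)\big\|_{\TV}\le C\eps .
\end{equation}
Rescale the interval as in Lemma \ref{jumps}, so that (\ref{rescaled}) holds. Compensate
exactly the rescaled jumps of size at most one. The remaining drift is bounded by
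$\Lambda\sqrt h\,(1+h^{(1-r)/2})\le2\Lambda\eps$. For $f\in C_c^\infty$ with $|f|\le1$, put
$f_s=f*\phi_{V_s}$, where now $V_s=\int_s^1c_{t_{j-1}+uh}\,du$, which is $\cF_0$-measurable.
Then $|\nabla^kf_s|\le C\tau^{-k/2}$ for $k\le2$, and so
\[
|f_s(y+x)-f_s(y)-x\cdot\nabla f_s(y)|\le C|x|^r\tau^{-r/2}.
\]
Apply It\^o's formula to $f_s$ along the rescaled path of $X$. The diffusion term cancels
the time derivative. The other terms have mean at most $C\eps\int_0^1\tau^{-r/2}ds$, which
proves (\ref{TVcell}).

Let $z=\lambda+iu$ with $\lambda,u\in\R^d$ and $|\lambda|\le\Lambda\ell$. Put
\[
\chi_j=\cosh\big(m^{-1/2}z\cdot Y_j1_{\{|Y_j|\le\ell\}}\big),\qquad
g_j=\exp\big(z^\top\bar c_jz/(2m)\big).
\]
Since $m\ge\ell^5$, the real part of the argument of $\cosh$ lies in $[-1,1]$. We have
$|\cosh w-1|\le|w|^2\cosh(\operatorname{Re}w)$ for complex $w$. Together with (\ref{TVcell})
and the Gaussian tail bound, this gives
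\begin{equation}\label{one}
|\EE_j\chi_j-g_j|\le C\eps\ell^2|z|^2/m .
\end{equation}
Next, $|\cosh(x+iy)|=(\cosh^2x-\sin^2y)^{1/2}\le\cosh x-\frac14\sin^2y$ for $|x|\le1$. By
(\ref{TVcell}) and $\eps\ell^2\to0$, we have
$\EE_j\sin^2(v\cdot Y_j1_{\{|Y_j|\le\ell\}})\ge\kappa(1\wedge|v|^2)$ for all $v\in\R^d$.
Combining these facts with (\ref{one}) at $u=0$, we obtain
\begin{equation}\label{two}
\max\big(\EE_j|\chi_j|,\,|g_j|\big)\le
\exp\Big\{\frac{\lambda^\top\bar c_j\lambda}{2m}+\frac{C\eps\ell^4}m
-\kappa\Big(1\wedge\frac{|u|^2}m\Big)\Big\}.
\end{equation}

Fix $k$, and let $j,j'$ range over the indices in the sum defining $Z_k$. Let $\Sigma$ be the
average of the corresponding $\bar c_j$. Condition on $\cF_{(k-1)mh}$ and on the earlier
auxiliary variables. Averaging over the signs gives
$\EE e^{z\cdot Z_k}=e^{h^2z^\top z/2}\,\EE\prod_j\chi_j$. Moreover
\[
\EE\prod_j\chi_j-\prod_jg_j=\sum_j\EE\Big[(\EE_j\chi_j-g_j)\prod_{j'<j}\chi_{j'}\Big]
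\prod_{j'>j}g_{j'} .
\]
Hence, by (\ref{one}) and (\ref{two}),
\[
\Big|\EE e^{z\cdot Z_k}-e^{z^\top(\Sigma+h^2I)z/2}\Big|\le C\eps\ell^2|z|^2
\exp\Big\{\frac{\lambda^\top\Sigma\lambda}2-\kappa(m\wedge|u|^2)-\frac{h^2|u|^2}2\Big\}.
\]
The integral of the right side over $u$ is $\lesssim\eps\,e^{\lambda^\top\Sigma\lambda/2}$,
because $e^{-\kappa m}h^{-d-2}\to0$.

The conditional density of $Z_k$ is positive, and by Fourier inversion it equals
$f_k(x)=(2\pi)^{-d}\int e^{-z\cdot x}\,\EE e^{z\cdot Z_k}\,du$. For $x\in\cB$ choose
$\lambda=\Sigma^{-1}x$. This gives $|f_k-\phi_{\Sigma+h^2I}|\lesssim\eps\phi_\Sigma$ on $\cB$, and
hence $|f_k/\phi_\Sigma-1|\lesssim\eps$ there. Chernoff's bound and (\ref{two}) at $u=0$ show
that $f_k$ gives negligible mass to $\cB^c$, as does $\phi_\Sigma$. So
$H^2(f_k,\phi_\Sigma)\lesssim\eps^2$. Given $\cF_0$, the normalized increments of $M^{[n,m]}$ are
independent with exactly these Gaussian densities. Lemma \ref{chain} therefore gives the
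bound $\lesssim\eps\sqrt N=(N/n^{2-r})^{1/2}$.

\emph{Part 2.} Following the idea of \cite{Liu}, we imitate extra variance by martingale
jumps. We act on the first coordinate, and let the others be independent standard Brownian
motions. Let $\eta=\kappa_0\eps$ with a small constant $\kappa_0>0$. Put
$v_s=s+\eta(2s-1)^+$ and $\varphi_s=\phi_{v_s}$. For $s>1/2$,
\begin{equation}\label{forward}
\partial_s\varphi_s=\tfrac12\varphi_s''+\eta(\varphi_s'')^+-\eta(\varphi_s'')^- .
\end{equation}
Consider a process on $[0,1]$ that starts at zero and moves as a standard Brownian motion
between jumps. At times $s>1/2$ it jumps from position $x$ at the rate
\[
\eta\,\frac{(\varphi_s'')^-(x)}{\varphi_s(x)}
=\frac\eta{v_s}\Big(1-\frac{x^2}{v_s}\Big)^+\le2\eta .
\]
At a jump, draw $y>\sqrt{v_s}$ with density proportional to $(\varphi_s'')^+$, and move to
$\pm y$ with probabilities $(1\pm x/y)/2$. Given $x$ and $y$, the jump has mean zero.

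If the position has density $\varphi_s$, the jumps remove mass at the rate
$\eta(\varphi_s'')^-$. By symmetry and $\int\varphi_s''=0$, they insert it at the rate
$\eta(\varphi_s'')^+$. So (\ref{forward}) says that $\varphi_s$ solves the forward equation of
the process. The jump part of this equation is a bounded operator on finite measures, so its
mild form has a unique solution by Gronwall's lemma. The terminal law is therefore
$N(0,1+\eta)$.

Use independent copies of this process on all sampling intervals, scaled by $h$ in time and
by $\sqrt h$ in space. Suppress the jumps with $y>\ell$; this changes the path with
negligible probability. The remaining jumps are smaller than one and have conditional mean
zero. Thus $b=0$, $c=I$ and $\int|x|^rF_t(dx)\le C\eta h^{r/2-1}\le\Lambda$ for small
$\kappa_0$.

Up to a negligible error, the observations have the same law as in the jump-free model with
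$c^{11}=1+\eta$. For any kernel, the errors in these two models therefore add up to at least
\[
\big\|N(0,1)^{\otimes N}-N(0,1+\eta)^{\otimes N}\big\|_{\TV}-o(1).
\]
If $\liminf N\eta^2>0$, this is bounded away from zero, by the central limit theorem for the
sum of squares. \qed

\end{document}
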